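# Direct limits of simple dimension groups, and initial objects

Claude

*Autonomous unpublished manuscript*

*Abstract.* We determine which simple dimension groups are direct limits of simple dimension groups with finitely many pure traces, which are limits of ones of finite rank, and which are limits of finitely generated ones. By contrast, every countable noncyclic simple dimension group is a limit of copies of any one countable simple Anti-FD group. We also characterize initial objects, answering questions of Elliott & Rørdam and of Handelman. In particular, a C\*-algebra that embeds unitally in every UHF algebra embeds unitally in every unital C\*-algebra of real rank zero without finite-dimensional representations.

&nbsp;

Handelman [H] asked whether every noncyclic simple dimension group is a direct limit of simple dimension groups of one of the following *types*:

(a) finitely generated;

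(b) of finite rank;

(c) with finitely many pure traces.

He showed that the answer is yes, for (b) and (c), if the group is $p$-divisible. In general it is no: he constructed *Anti-FD* groups, which receive no nonzero positive map from any noncyclic group of type (c). The groups between these extremes were left unclassified. We classify them all.

Call a subgroup $L$ of $G$ *flat* if the closure of its image in the affine representation of $G$ is a finite-dimensional real vector space. Let $G_a$, $G_b$, $G_c$ be the unions of, respectively, the finitely generated flat subgroups, the finite rank flat subgroups, and all the flat subgroups.

**THEOREM.** *Let $G$ be a noncyclic simple dimension group, of any cardinality, and let $t\in\{a,b,c\}$. Then $G$ is a direct limit of noncyclic simple dimension groups of type $t$ if and only if $G=G_t$. In that case, the maps can be chosen one to one.*

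This is proved in sections 1 and 2. Sections 3 and 4 show that finite dimensionality is the only source of the failure. For any infinite-dimensional metrizable Choquet simplex $K$, every countable noncyclic simple dimension group is a limit of copies of a single simple dimension group with trace space $K$.

Sections 5–7 concern initial objects. Elliott and Rørdam [ER], building on [PR], showed that $\bigotimes(M_2\oplus M_3)$, the GICAR algebra, and some simple AF algebras are initial. They asked for a characterization, for instance among simple AF algebras. Handelman found further examples, and asked whether all Anti-FD groups are initial. We obtain an intrinsic characterization by discarding flat subgroups transfinitely often, and we show that it suffices to test against UHF algebras. Section 8 has examples marking the limits of these results. One of them shows that the theorem above fails without simplicity; we do not characterize the nonsimple direct limits.

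Groups are abelian. For a partially ordered group with order unit $(G,u)$, the normalized trace space is $S(G,u)$, and $g\mapsto\hat g$ is the map to $\operatorname{Aff}S(G,u)$. We write $f\gg0$ if $f$ is strictly positive, and $\mathbb RM$ for the real span of $M$. An unperforated $G$ is *approximately divisible* if $\hat G$ is norm dense. We use the following standard facts [EHS], [G].

**(S1)** If $G$ is unperforated, then $g$ is an order unit iff $\hat g\gg0$.

**(S2)** The trace space of a dimension group is a Choquet simplex. Noncyclic simple dimension groups are approximately divisible.

**(S3)** Let $K$ be a Choquet simplex. Given finitely many $a_i\ll b_j$ in $\operatorname{Aff}K$, there is $y$ with $a_i\ll y\ll b_j$ for all $i,j$. If $L$ is torsion-free and $\theta\colon L\to\operatorname{Aff}K$ has dense range, then the *strict ordering* ($l>0$ iff $\theta(l)\gg0$) makes $L$ a simple dimension group. Up to scalars, its traces are the evaluations at points of $K$.

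**(S4)** For distinct extreme points $\tau_1,\dots,\tau_m$ of a Choquet simplex, there are continuous affine functions $f_i\ge0$ with $f_i(\tau_j)=\delta_{ij}$.

**(S5)** (Shen's criterion) A positive map $\theta$ from $\mathbb Z^k$ to a dimension group $G$ factors as $\beta\alpha$, where $\alpha\colon\mathbb Z^k\to\mathbb Z^m$ and $\beta\colon\mathbb Z^m\to G$ are positive and $\ker\alpha=\ker\theta$.

## 1 Flat subgroups

A subgroup $M$ of a real normed space is *flat* if $\mathbb RM$ is finite-dimensional and $M$ is dense in it. Thus $L\subseteq G$ is flat iff $\hat L$ is. The sum of two flat groups is flat, and so is the image of a flat group $M$ under any linear map defined on $\mathbb RM$.

We say that a flat subgroup has type (a) if it is finitely generated and type (b) if it has finite rank; all flat subgroups have type (c). Then $G_t$ is a subgroup, and each of its finite subsets lies in a flat subgroup of type $t$.

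**LEMMA 1.1.** *A positive homomorphism $\phi\colon H\to G$ between groups with order unit sends flat subgroups to flat subgroups.*

*Proof.* If $\tau$ is a trace on $G$, then $\tau\phi$ is a nonnegative multiple of a trace on $H$. So every real linear relation among elements $\hat h_i$ also holds among the $\widehat{\phi(h_i)}$. Hence $\hat h\mapsto\widehat{\phi(h)}$ extends to a linear map on $\mathbb R\hat H$. ∎

The next lemma is essentially contained in [H, 2.1 and 4.3].

**LEMMA 1.2.** *For a subgroup $M$ of a normed space, the following are equivalent.*

(i) *Every finite rank subgroup of $M$ is discrete.*

(ii) *$M\cap V$ is discrete for every finite-dimensional subspace $V$.*

(iii) *$M$ has no nonzero flat subgroup.*

*Proof.* Discrete subgroups of $V$ have rank at most $\dim V$. So under (i), $M\cap V$ has finite rank, and (ii) follows. Clearly (ii) implies (i) and (iii).

The closure of $M\cap V$ is the direct sum of a subspace $W$ and a discrete group. As $W$ is open in this closure, $M\cap W$ is dense in $W$. So (iii) forces $W=0$, which gives (ii). ∎

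We call such an $M$ *locally discrete*. Each of its finite rank subgroups is a *lattice*, that is, free on a finite $\mathbb R$-independent set. A subgroup $L\subseteq M$ is *pure* if $M/L$ is torsion-free. An element is *indivisible* if it is not $n$ times an element for any $n\ge2$. For a nonzero element of $M$, this means that it generates a pure subgroup.

By [H, 4.5], an approximately divisible dimension group $R$ is Anti-FD iff $r\mapsto\hat r$ is one to one and $\hat R$ is locally discrete. We take this as the definition. The basic example is $\mathbb Z[x]$, with the strict ordering as functions on $I=[\frac13,\frac23]$ [H, 2.2].

**LEMMA 1.3.** *Let $\Lambda$ be a lattice, $(G,u)$ a simple dimension group, $g\in G^+$, and $\phi\colon\Lambda\to G$ a homomorphism. Let $\Phi\colon\mathbb R\Lambda\to\operatorname{Aff}S(G,u)$ be the induced linear map. Let $C\subset\mathbb R\Lambda$ be a nonempty compact set with $\Phi f\gg0$ for all $f\in C$. Then $\phi=\beta\alpha$, with $\alpha\colon\Lambda\to\mathbb Z^m$ and $\beta\colon\mathbb Z^m\to G$ such that*

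- *$\ker\alpha=\ker\phi$, and the linear extension of $\alpha$ maps $C$ into $\mathbb R^m_+$;*
- *$\beta$ sends each standard basis element to an order unit, and $g\in\beta(\mathbb Z^m_+)$.*

*Proof.* The set $U=\{f:\Phi f\gg0\}$ is an open convex cone. Each point of $C$ is interior to a simplex with vertices in $U\cap\mathbb Q\Lambda$. Taking a finite subcover and clearing denominators, we obtain $l_1,\dots,l_k\in\Lambda\cap U$ generating a convex cone that contains $C$. Adjoin the elements $Nl_1+b$, with $N$ large and $b$ running over a basis of $\Lambda$. We may thus assume that the $l_i$ generate $\Lambda$ as a group.

By (S1), each $\phi(l_i)$ is positive. Apply (S5) to the map $\mathbb Z^{k+1}\to G$ that sends the basis to $\phi(l_1),\dots,\phi(l_k),g$, obtaining a factorization $\beta\alpha_0$. The restriction of $\alpha_0$ to $\mathbb Z^k$ kills the kernel of $\mathbb Z^k\to\Lambda$. It therefore induces $\alpha$ with $\beta\alpha=\phi$, $\ker\alpha=\ker\phi$, and $\alpha(l_i)\ge0$.

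Now delete the coordinates of $\mathbb Z^m$ that $\beta$ kills. This preserves the properties just listed. By simplicity, the remaining basis elements go to order units. ∎

## 2 Which simple dimension groups are limits

Without the linear independence, the following is a case of Shen's criterion for ordered vector spaces [H2].

**LEMMA 2.1.** *Let $K$ be a Choquet simplex, $E$ a dense subspace of $\operatorname{Aff}K$ containing $1$, and $f_1,\dots,f_k\in E$ strictly positive. Then there are linearly independent, strictly positive $e_1,\dots,e_m\in E$ of which each $f_i$ is a nonnegative combination.*

*Proof.* If $K$ is finite-dimensional, then $E=\mathbb R^m$, and we perturb the standard basis slightly into the open orthant.

Otherwise $E$ is infinite-dimensional. Let $V$ be the span of the $f_i$. Apply Lemma 1.3 with $\Lambda$ a lattice spanning $V$, with $G=E$ strictly ordered, $\phi$ the inclusion, and $C=\{f_i\}$. This yields linear maps $\alpha\colon V\to\mathbb R^m$ and $\beta\colon\mathbb R^m\to E$ such that $\beta\alpha$ is the inclusion, $\alpha f_i\ge0$, and $\beta$ is strictly positive on the standard basis.

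Choose a linear map $\gamma\colon\mathbb R^m\to E$ with kernel $\alpha(V)$, whose range meets $\beta(\mathbb R^m)$ only in $0$. Put $\beta'=\beta+\epsilon\gamma$, with $\epsilon>0$. Then $\beta'\alpha=\beta\alpha$. If $\beta'\lambda=0$, then $\beta\lambda=\gamma\lambda=0$. So $\lambda=\alpha f$ for some $f\in V$, and $f=\beta\lambda=0$. Thus $\beta'$ is one to one. For small $\epsilon$, the images under $\beta'$ of the standard basis are the required $e_j$. ∎

**THEOREM 2.2.** *For a noncyclic simple dimension group $(G,u)$ and $t\in\{a,b,c\}$, the following are equivalent.*

(i) *$G$ is a direct limit of noncyclic simple dimension groups of type $t$.*

(ii) *$G=G_t$.*

(iii) *$G$ is such a direct limit with all maps one to one.*

*For $t=c$, it is also equivalent that $G$ be a direct limit of approximately divisible dimension groups with finitely many pure traces.*

*Proof.* Each term of a system as in (i), or as in the last sentence, is flat in its own affine representation. By Lemma 1.1, its image in $G$ is a flat subgroup, and this has type $t$. So (ii) follows. As (iii) implies the other conditions, it remains to deduce (iii) from (ii).

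Put $E=\mathbb R\hat G$. Consider pairs $(L,B)$, where $L$ is a flat subgroup of type $t$ with $\hat L\ne0$, and $B$ is a basis of $\mathbb R\hat L$ consisting of strictly positive functions. Let $L_B$ be the group $L$, ordered by declaring $l>0$ when all the $B$-coordinates of $\hat l$ are strictly positive. By (S3), $L_B$ is a noncyclic simple dimension group with $|B|$ pure traces, and it has type $t$. By (S1), the inclusion $L_B\to G$ is positive.

*Claim.* Given a flat subgroup $L_0$ of type $t$ and strictly positive $f_1,\dots,f_k\in E$, there is a pair $(L,B)$ with $L\supseteq L_0$ such that each $f_i$ lies in $\mathbb R\hat L$ and has strictly positive $B$-coordinates.

Take $e_1,\dots,e_m$ from Lemma 2.1. They lie in the real span of finitely many elements of $\hat G$. By (ii), they lie in $\mathbb R\hat L$ for some flat $L\supseteq L_0$ of type $t$. The strictly positive functions form a nonempty open subset of $\mathbb R\hat L$, so we can extend the $e_j$ to a basis $e_1,\dots,e_n$ of such functions.

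Put $e_j'=e_j-\delta\sum_l e_l$. For small $\delta>0$, the $e_j'$ form a basis $B$ of strictly positive functions, and
$$e_j=e_j'+\frac{\delta}{1-n\delta}\sum_l e_l'.$$
Each $f_i$ is a nonzero nonnegative combination of the $e_j$, so the claim follows.

Order the groups $L_B$ by inclusion of their positive cones. Applying the claim to $L_1+L_2$ and $B_1\cup B_2$ shows that this family is directed. Applying it to $\hat g$ and a flat subgroup containing $g$ shows that each nonzero $g\in G^+$ is positive in some $L_B$. So $G$ is the direct limit. ∎

If $G$ is countable, an increasing sequence of the $L_B$ suffices. Allowing cyclic terms in (i) changes little. Either the noncyclic terms are cofinal, or $G$ has rank one, and groups of rank one already satisfy (ii) for $t=b,c$.

Following [H], call $G$ *wi-divisible* if it is generated by elements each of which is divisible by infinitely many positive integers. The next result was suggested in [H, after 1.5].

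**COROLLARY 2.3.** *A wi-divisible simple dimension group is a directed union of simple dimension groups of finite rank.*

*Proof.* If $g$ is divisible by infinitely many integers, the pure subgroup it generates has rank at most one, and its image is dense in $\mathbb R\hat g$. So $G=G_b$. ∎

In [H], $G$ is called *anti-fd* if it receives no nonzero positive map from an approximately divisible dimension group with finitely many pure traces.

**COROLLARY 2.4.** *A noncyclic simple dimension group $G$ is anti-fd iff some trace vanishes on $G_c$.*

*Proof.* The range of such a nonzero map contains an order unit and lies in $G_c$. Hence no trace vanishes on $G_c$.

Conversely, suppose that no trace vanishes on $G_c$. By the Hahn–Banach theorem, $\mathbb R\hat G_c$ contains a strictly positive function. This function lies in $\mathbb R\hat L$ for some flat $L$. Then $\mathbb R\hat L$ has a basis $B$ of strictly positive functions, and $L_B\to G$ is a nonzero positive map. ∎

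The three conditions are distinct. With the strict ordering on $I$, the group $G=\mathbb Q[x]$ has $G_a=0$ and $G_b=G$. The group of [H, 2.4] has $G_b\neq G_c=G$.

It is not enough that $G_c$ be dense. For $G=\mathbb Q[x]+\mathbb Ze^x$, the coefficient of $e^x$ is an integer-valued linear functional, so it vanishes on flat subgroups. Thus $G_c=\mathbb Q[x]\neq G$.

## 3 Strict maps

Let $F$ be a nonempty compact convex set, $M$ a locally discrete subgroup of $\operatorname{Aff}F$, and $(G,u)$ a noncyclic simple dimension group. A finite rank subgroup $L\subseteq M$ is a lattice. So a homomorphism $\phi\colon L\to G$ induces a linear map $\Phi\colon\mathbb RL\to\operatorname{Aff}S(G,u)$. Call $\phi$ *strict* if $\Phi f\gg0$ for every nonzero $f\ge0$ in $\mathbb RL$.

We extend strict maps one generator at a time. The model is Elliott and Rørdam's treatment of Hausdorff moment sequences [ER, section 4].

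**LEMMA 3.1.** *If $L\subseteq L'$ are pure finite rank subgroups of $M$, then every strict map $\phi\colon L\to G$ extends to a strict map $L'\to G$.*

*Proof.* By induction, we may assume $L'=L\oplus\mathbb Ze$. Put $V=\mathbb RL$ and $V'=V\oplus\mathbb Re$. The set
$$Z=\{f\in V:\|f\|=1,\ \Phi f\text{ is not strictly positive}\}$$
is compact, and each of its members is negative somewhere on $F$. So there is a finite set $X\subseteq F$ such that each member of $Z$ is negative somewhere on $X$. Enlarge $X$ so that no nonzero element of $V'$ vanishes on it.

Then $P=\{f\in V':f|X\ge0\}$ is a polyhedral cone with $P\cap-P=0$. It contains all the nonnegative functions in $V'$. Moreover, $\Phi f\gg0$ for every nonzero $f\in P\cap V$.

The cone $P$ has finitely many nonzero generators. After scaling, they have the forms $c_l$, $e-a_i$, and $b_j-e$, with $a_i,b_j,c_l\in V$. Each $b_j-a_i$ is a sum of two generators, hence a nonzero element of $P\cap V$. Thus $\Phi a_i\ll\Phi b_j$.

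By (S2) and (S3), there is $g\in G$ with $\Phi a_i\ll\hat g\ll\Phi b_j$ for all $i,j$. Set $\phi(e)=g$. Every generator of $P$ now has strictly positive image, so the extension is strict. ∎

**COROLLARY 3.2.** *Suppose $M$ is countable and contains $1$ as an indivisible element. Then there is a homomorphism $M\to G$ with $1\mapsto u$ that is strict on every finite rank subgroup. In particular, it sends nonzero nonnegative functions to order units.*

*Proof.* Write $M$ as an increasing union of pure finite rank subgroups, starting with $\mathbb Z1$, and apply Lemma 3.1 repeatedly. ∎

## 4 One building block suffices

In this section, $R$ is a countable simple Anti-FD dimension group, regarded as a dense, locally discrete subgroup of $\operatorname{Aff}K$. Since $R$ is not flat, it has infinite rank, and $K$ has infinitely many extreme points. Again $G$ is a noncyclic simple dimension group.

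**LEMMA 4.1.** *Let $L\subset R$ be a pure finite rank subgroup containing $1$, let $\phi\colon L\to G$ be strict, and let $g\in G^+$. Then there are a pure finite rank subgroup $L'\subset R$ containing $1$, a strict map $\psi\colon L\to R$ with range in $L'$, and a strict map $\phi'\colon L'\to G$, such that*
$$\phi'\psi=\phi,\qquad \ker\psi=\ker\phi,\qquad g\in\phi'(L'\cap R^+).$$

*Proof.* Apply Lemma 1.3, with $C$ the set of nonnegative functions of norm one in $\mathbb RL$, to write $\phi=\beta\alpha$. Let $B\colon\mathbb R^m\to\operatorname{Aff}S(G,u)$ be the linear map induced by $\beta$. It is strictly positive on $\mathbb R^m_+\setminus\{0\}$. By compactness, there is $\eta>0$ such that
$$\|\lambda\|_1=1\ \text{ and }\ \min_j\lambda_j\ge-\eta\quad\Longrightarrow\quad B\lambda\gg0.\tag{$*$}$$

Pick distinct extreme points $\tau_1,\dots,\tau_m$ of $K$. By (S4) and density, there are $s_i\gg0$ in $R$ with $|s_i(\tau_j)-\delta_{ij}|<\eta$. Let $N$ be a pure finite rank subgroup containing the $s_i$. As $R$ has infinite rank, there is a pure subgroup of the form $N\oplus\mathbb Zz_1\oplus\dots\oplus\mathbb Zz_m$.

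Put $r_i=qs_i+z_i$. For a large integer $q$, we have $r_i\gg0$ and $|r_i(\tau_j)/q-\delta_{ij}|<\eta$. The group $L''=\bigoplus\mathbb Zr_i$ is also a complement of $N$ in this pure subgroup, so $L''$ is pure.

Let $\iota\colon\mathbb Z^m\to L''$ send the standard basis to the $r_i$. Define $\psi=\iota\alpha$ and $\phi'=\beta\iota^{-1}$. The three displayed properties hold, with $L''$ in place of $L'$.

For $f\in C$, the vector $\alpha f$ is nonnegative. It is nonzero, because $B\alpha f=\Phi f\neq 0$. Hence $\psi$ is strict. If $\sum\lambda_ir_i\ge0$ and $\|\lambda\|_1=1$, evaluation at $\tau_j$ gives $\lambda_j\ge-\eta$. So $\phi'$ is strict, by $(*)$. Finally, use Lemma 3.1 to extend $\phi'$ to a pure finite rank subgroup $L'$ containing $L''$ and $1$. ∎

**THEOREM 4.2.** *Let $R$ be any countable simple Anti-FD dimension group. Every countable noncyclic simple dimension group $G$ is the direct limit of a sequence $R\to R\to R\to\cdots$ of positive maps.*

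*Proof.* Enumerate $R$, and write $G^+=\{g_1,g_2,\dots\}$. Before step $n$ we will have:

- pure finite rank subgroups $L_1,\dots,L_n$ of $R$, each containing $1$;
- strict maps $\psi_i\colon L_i\to R$ with range in $L_{i+1}$, for $i<n$;
- a strict map $\phi_n\colon L_n\to G$.

We then put $\phi_i=\phi_n\psi_{n-1}\cdots\psi_i$ on $L_i$. The data for $n=1$ come from Lemma 3.1, applied with $L=0$.

Step $n$ has two parts. First, for $i=1,\dots,n$ in turn, enlarge $L_i$ to a pure finite rank subgroup containing the first $n$ elements of $R$ and, if $i>1$, the new range of $\psi_{i-1}$. Each time, use Lemma 3.1 to extend $\psi_i$, or $\phi_n$ when $i=n$. Second, apply Lemma 4.1 to $\phi_n$ and $g_n$, to obtain $L_{n+1}$, $\psi_n$, and $\phi_{n+1}$.

At each step, all the existing maps $\psi_i$ and $\phi_i$ are merely extended. Their unions are therefore positive maps $\psi_i\colon R\to R$ and $\phi_i\colon R\to G$ with $\phi_{i+1}\psi_i=\phi_i$. The induced map $\varinjlim(R,\psi_i)\to G$ is positive, and it carries the positive cone onto $G^+$.

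Suppose $\phi_i(r)=0$. Choose $n>i$ such that $r$ belongs to $L_i$ after the first part of step $n$. Then $\psi_{n-1}\cdots\psi_i(r)$ lies in $L_n\cap\ker\phi_n$, and so it is killed by $\psi_n$. Thus the induced map is one to one, and it is an order isomorphism. ∎

Every infinite-dimensional metrizable Choquet simplex is the trace space of such an $R$ [H, 3.2]. Together with Handelman's counterexample, this gives a dichotomy.

**COROLLARY 4.3.** *Let $K$ be a metrizable Choquet simplex. Every countable noncyclic simple dimension group is a direct limit of noncyclic simple dimension groups with trace space $K$ if and only if $K$ is infinite-dimensional.*

## 5 Cores and trees

Let $(H,v)$ be a partially ordered group with order unit, and put $S=S(H,v)$. For a nonempty closed convex set $F\subseteq S$, define
$$H_F=\{\hat h|F:h\in H\}\subseteq\operatorname{Aff}F.$$
Let $F'$ be the set of points of $F$ at which every flat subgroup of $H_F$ vanishes, and put $\emptyset'=\emptyset$. Then $F'$ is closed and convex. Restriction preserves flatness, so $F_1\subseteq F_2$ implies $F_1'\subseteq F_2'$. By Lemma 1.2, a nonempty $F$ satisfies $F'=F$ iff $H_F$ is locally discrete.

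Put $S^0=S$ and $S^{\xi+1}=(S^\xi)'$, and take intersections at limit ordinals. We call the eventual value of this decreasing family the *core* of $(H,v)$. By transfinite induction, the core contains every $F$ for which $H_F$ is locally discrete. If the core is nonempty, it is the largest such $F$.

Next, attach an integer $m(w)\ge2$ to each nonempty binary word $w$, in such a way that $m(w0)$ and $m(w1)$ are always coprime. Let $d(w)$ be the product of the weights of the nonempty initial segments of $w$. Let $[w]\subseteq2^{\mathbb N}$ be the cylinder of $w$, and put $t_w=1_{[w]}/d(w)$. Then
$$t_w=m(w0)\,t_{w0}+m(w1)\,t_{w1}.$$
Put $T_k=\bigoplus_{|w|=k}\mathbb Zt_w$. We call $T=\bigcup T_k\subset C(2^{\mathbb N},\mathbb R)$, with the pointwise ordering and order unit $1$, a *tree group*. These groups, and part (ii) below, come from [H, 7.1 and 8.7].

**LEMMA 5.1.** *Let $T$ be a tree group.*

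(i) *$T$ is an Anti-FD dimension group in which $1$ is indivisible.*

(ii) *For each approximately divisible $(G,u)$, there is a homomorphism $T\to G$ that sends $1$ to $u$ and nonzero positive elements to order units.*

*Proof.* (i) Each $T_k$ is simplicially ordered, and $T$ is dense in $C(2^{\mathbb N},\mathbb R)$ because $d(w)\ge2^{|w|}$. So the traces are the probability measures. By coprimality, $T_{k+1}/T_k$ is free. Hence each lattice $T_k$, including $T_0=\mathbb Z1$, is pure. Every finite rank subgroup therefore lies in some $T_k$.

(ii) Let $g$ be an order unit of $G$, and let $p,q$ be positive integers with $ap+bq=1$. For $z\in G$, put $y=ag+qz$ and $y'=bg-pz$, so that $g=py+qy'$. By density, we can choose $z$ with $\hat y$ close to $\hat g/2p$. Then $\hat y'$ is close to $\hat g/2q$, and $y,y'$ are order units. Starting from $u$, use this splitting to define the images of the $t_w$ recursively. ∎

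Let $\Omega$ be the space of strictly increasing sequences of primes. It is closed in $\mathbb N^{\mathbb N}$, so it is a Baire space. For a finite increasing sequence $s$ of primes, let $\Omega_s$ be its cylinder and $\langle s\rangle$ the product of its entries. The next lemma is a Baire category fusion argument. It requires no measurability.

**LEMMA 5.2.** *For each $k\ge1$, let $c_k$ be any function from $\Omega$ to a countable set, and let $n_k\colon\Omega\to\mathbb N$ be any function. Then there are finite sequences $s_w$ and points $x_w\in\Omega_{s_w}$, indexed by binary words and with $s_\emptyset$ empty, such that:*

(i) *$s_{w0}$ and $s_{w1}$ properly extend $s_w$, and the two integers $m(wi)=\langle s_{wi}\rangle/\langle s_w\rangle$ are coprime;*

(ii) *if $|w|=k\ge1$, then $s_w$ has length at least $n_k(x_w)$, and $c_k(x_{w'})=c_k(x_w)$ for every $w'$ extending $w$.*

*Proof.* Call $Y\subseteq\Omega_s$ *thick over $s$* if $Y\cap\Omega_t$ is nonmeagre for every $t$ extending $s$.

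If $Z\subseteq\Omega_s$ is nonmeagre, then $Z\cap\Omega_t$ is thick over $t$ for some $t$ extending $s$. For otherwise, the countably many cylinders in which $Z$ is meagre would have dense union in $\Omega_s$, and $Z$ would be meagre. We may take $t$ as long as we like.

We construct nested sets $Y_w$, thick over $s_w$, starting with $Y_\emptyset=\Omega$. Let $|w|=k-1$, and let $q$ be a prime exceeding the entries of $s_w$. The nonmeagre set $Y_w\cap\Omega_{s_wq}$ has a nonmeagre subset $Z$ on which $c_k$ and $n_k$ are constant. Choose $t$ extending $s_wq$, of length at least this value of $n_k$, such that $Z\cap\Omega_t$ is thick over $t$.

Do this once, with any $q$, to obtain $s_{w0}=t$ and $Y_{w0}=Z\cap\Omega_t$. Do it again, with $q$ exceeding the entries of $s_{w0}$, to obtain $s_{w1}$ and $Y_{w1}$. The two extensions involve disjoint sets of new primes. Finally, pick any $x_w\in Y_w$. ∎

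## 6 Initial objects

As in [H], $(H,v)$ is an *initial object* if for every approximately divisible $(G,u)$ there is a positive homomorphism $H\to G$ with $v\mapsto u$.

**THEOREM 6.1.** *Let $(H,v)$ be a countable partially ordered group with order unit, and let $F$ be its core. The following are equivalent.*

(i) *$(H,v)$ is an initial object.*

(ii) *For every noncyclic subgroup $D$ of $\mathbb Q$ containing $1$, some trace in $S(H,v)$ takes its values in $D$.*

(iii) *There is a positive homomorphism from $H$ to a tree group with $v\mapsto1$.*

(iv) *$F$ is nonempty, and $1$ is indivisible in $H_F$.*

*In this case, the maps in* (i) *can be chosen to send every $h\in H^+$ with $\hat h|F\ne0$ to an order unit. Every map as in* (iii) *kills all $h$ with $\hat h|F=0$.*

*Proof.* (i)⇒(ii). The group $(D,1)$ is approximately divisible.

(ii)⇒(iii). For $x\in\Omega$, choose a trace $\tau_x$ with values in $\bigcup_n\langle x|n\rangle^{-1}\mathbb Z$, where $x|n$ is the initial segment of length $n$. Write $H=\{h_1,h_2,\dots\}$. Put
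$$c_k(x)=(\tau_x(h_1),\dots,\tau_x(h_k))\in\mathbb Q^k,$$
and choose $n_k(x)$ so that these $k$ numbers lie in $\langle x|n_k(x)\rangle^{-1}\mathbb Z$. Lemma 5.2 provides weights, and hence a tree group $T$ with $d(w)=\langle s_w\rangle$. Define
$$\phi(h_i)=\sum_{|w|=k}\tau_{x_w}(h_i)\,1_{[w]}\qquad(k\ge i).$$
By 5.2(ii), this lies in $T_k$ and does not depend on $k$. Taking $k$ large enough to cover the elements involved, we see that $\phi$ is additive and positive, and that $\phi(v)=1$.

(iii)⇒(iv). Given $\phi\colon H\to T$, put $F_0=\{\mu\phi:\mu\in S(T,1)\}$. The map $\hat h|F_0\mapsto\phi(h)$ extends to a linear isometry carrying $H_{F_0}$ onto $\phi(H)$. So $H_{F_0}$ is locally discrete, and $\emptyset\ne F_0\subseteq F$.

If $n\hat h=1$ on $F$, with $n\ge1$, then $n\phi(h)=1$, and so $n=1$. If $\hat h=0$ on $F$, then $\phi(h)=0$, which proves the last assertion.

(iv)⇒(i). Fix a tree group $T$, and let $T^s$ be $T$ with the strict ordering. This is a noncyclic simple dimension group. Compose the maps
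$$H\to H_F\to T^s\to T\to G,$$
where the second comes from Corollary 3.2 and the last from Lemma 5.1. The composite is positive and sends $v$ to $u$. It sends each $h\in H^+$ with $\hat h|F\neq0$ to an order unit. ∎

The core of an Anti-FD group is its whole trace space. This answers the question at the end of [H] for countable groups; Example 8.4 deals with uncountable ones.

**COROLLARY 6.2.** *A countable Anti-FD dimension group $(R,v)$ is an initial object iff $v$ is indivisible.*

Every order unit of $R$ is a multiple of an indivisible one, since rank one subgroups of $R$ are cyclic.

## 7 Consequences

A unital C\*-algebra is *initial* [ER] if it embeds unitally in every unital C\*-algebra of real rank zero with no nonzero finite-dimensional representation. By [ER, 2.3], the AF algebra $P=\bigotimes(M_2\oplus M_3)$ is initial. Its dimension group is the tree group with weights $2$ and $3$.

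We also use Elliott's theorem [E]. A positive, unit-preserving map between the dimension groups of unital AF algebras is induced by a unital \*-homomorphism. This homomorphism is one to one iff the map kills no nonzero positive element. Applying Theorem 6.1 with target $K_0(P)$ answers the question of [ER] for all AF algebras.

**THEOREM 7.1.** *Let $A$ be a unital AF algebra, and let $F$ be the core of $(K_0(A),[1])$. Then $A$ is initial iff $F$ is nonempty, $1$ is indivisible in $K_0(A)_F$, and no nonzero element of $K_0(A)^+$ vanishes on $F$. If $A$ is simple, the last condition is redundant.*

By [H, 3.2] and Corollary 6.2, every infinite-dimensional metrizable Choquet simplex is therefore the trace simplex of a simple initial AF algebra. In [ER], this was proved for Bauer simplices whose boundary contains a Cantor set, and finite-dimensional simplices were ruled out.

The analogue of 6.1(ii) holds for arbitrary C\*-algebras.

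**THEOREM 7.2.** *A unital C\*-algebra is initial if and only if it embeds unitally in every infinite-dimensional UHF algebra.*

*Proof.* Necessity is clear. For sufficiency, let $A$ be the algebra, and choose for each $x\in\Omega$ a unital embedding
$$\pi_x\colon A\to U_x=\bigotimes_jM_{x_j}.$$
In particular, $A$ has a dense sequence $a_1,a_2,\dots$. For a finite sequence $s$, let $M_s$ be the tensor product of the corresponding matrix algebras.

For each $k$ and $x$, choose $n_k(x)$ and matrices $b_{k,i}(x)\in M_{x|n_k(x)}$, for $i\le k$, with entries in $\mathbb Q(\sqrt{-1})$ and with
$$\|b_{k,i}(x)-\pi_x(a_i)\|<2^{-k}.$$
Let $c_k(x)$ record $x|n_k(x)$ and these $k$ matrices, and apply Lemma 5.2.

Put $B_k=\bigoplus_{|w|=k}M_{s_w}$. Embed $B_k$ in $B_{k+1}$ using the inclusions $M_{s_w}\to M_{s_{w0}}\oplus M_{s_{w1}}$, $b\mapsto(b\otimes1,b\otimes1)$. The limit $B$ is an AF algebra whose dimension group is a tree group. By Lemma 5.1 and Elliott's theorem, $B$ embeds unitally in $P$. So it suffices to embed $A$ unitally in $B$.

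For $k\ge i$, put $y_{k,i}=(b_{k,i}(x_w))_{|w|=k}$. This lies in $B_k$, by 5.2(ii). If $w'$ is $w0$ or $w1$, then $b_{k,i}(x_w)=b_{k,i}(x_{w'})$. So the $w'$-components of $y_{k,i}$ and of $y_{k+1,i}$ both approximate $\pi_{x_{w'}}(a_i)$, and
$$\|y_{k+1,i}-y_{k,i}\|\le2^{-k}+2^{-k-1}.$$
Hence $y_i=\lim_ky_{k,i}$ exists in $B$.

Inside $\bigoplus_{|w|=k}U_{x_w}\supseteq B_k$, the element $y_{k,i}$ is within $2^{-k}$ of the image of $a_i$ under the unital embedding $\bigoplus_w\pi_{x_w}$. So for every noncommutative \*-polynomial $p$, with constant term allowed,
$$\|p(y_1,\dots,y_r)\|=\lim_k\|p(y_{k,1},\dots,y_{k,r})\|=\|p(a_1,\dots,a_r)\|.$$
Thus $a_i\mapsto y_i$ extends to a unital embedding $A\to B$. ∎

For the next result only, we use [CGSTW, Corollary C]. Let $A$ be unital, separable, nuclear, and satisfy the UCT. Let $U$ be unital, simple, separable, nuclear, and $\mathcal Z$-stable. Then every morphism of Elliott invariants from $A$ to $U$ that takes traces on $U$ to faithful traces on $A$ is induced by a unital embedding.

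**COROLLARY 7.3.** *A unital separable nuclear C\*-algebra $A$ satisfying the UCT is initial iff there is a nonempty compact convex set $X$ of faithful tracial states such that the image $M$ of $K_0(A)$ in $\operatorname{Aff}X$ is locally discrete and has $1$ as an indivisible element.*

*Proof.* Suppose $A\subseteq P$ unitally. Fix a faithful tracial state $\mu_0$ on $P$. Let $X$ consist of the restrictions to $A$ of the states $\frac12(\mu_0+\mu)$, as $\mu$ runs over all tracial states of $P$. An affine function vanishes at all these midpoints only if it is zero. So $M$ is linearly isomorphic to a subgroup of $K_0(P)$ containing $1$, and Lemma 5.1 applies.

Conversely, let $U$ be an infinite-dimensional UHF algebra; it is $\mathcal Z$-stable. Corollary 3.2 gives a unital map $M\to K_0(U)\subseteq\mathbb Q$ whose linear extension to $\mathbb RM$ is positive. By the Hahn–Banach theorem, this map is evaluation at some $\tau\in X$. Together with the zero map on $K_1$, the faithful trace $\tau$ defines a morphism of Elliott invariants. So $A$ embeds unitally in $U$, and Theorem 7.2 applies. ∎

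## 8 More examples

**EXAMPLE 8.1.** *Product type actions of tori.*

Let $p_1,p_2,\dots$ be nonzero Laurent polynomials in $d$ variables with nonnegative integer coefficients, and put $Q_n=p_1\cdots p_n$ and $Q_0=1$. Let $R_n$ be the group spanned by the fractions $x^w/Q_n$, for $x^w$ occurring in $Q_n$. Give $R(p_i)=\bigcup R_n$ the positive cone generated by these fractions. Then:

*$(R(p_i),1)$ and its AF algebra are initial iff every $p_i$ has content $1$.*

If $p_i$ has content $c>1$, then $1=c\cdot(Q_i/c)/Q_i$ is divisible, and the group is not initial. Suppose instead that all the contents are $1$; we argue as in [H, 6.1]. Evaluations at points of $(0,\infty)^d$ are traces, so each $R_n$ embeds as a lattice in the affine representation. If $kf/Q_r=g/Q_n$ with $r\ge n$, Gauss's lemma shows that $k$ divides the content of $g$. So each $R_n$, including $R_0=\mathbb Z$, is pure. The core is thus the whole trace space, and Theorems 6.1 and 7.1 apply.

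This includes the GICAR algebra [ER], and it removes the summability hypothesis from [H, 8.5].

**EXAMPLE 8.2.** *The transfinite iteration cannot be avoided.*

Let $T$ be a tree group whose weights are distinct primes. For nonempty closed $X\subseteq2^{\mathbb N}$, the restriction $T|X$ is the dimension group of the corresponding subtree. Its trace space is the set $\mathcal M(X)$ of probability measures on $X$. We claim that $\mathcal M(X)'=\mathcal M(X')$, where $X'$ is the set of nonisolated points of $X$.

Members of $T$ take their values at $x$ in $D_x=\bigcup_kd(x|k)^{-1}\mathbb Z$. For $x\ne y$, the group $D_x\cap D_y$ is cyclic. A flat subgroup of $T|X$ has finite-dimensional span, so there is an $n$ such that its members are constant on the cylinders of length $n$. Its values at a nonisolated point therefore form a flat subgroup of a cyclic group, and so vanish. At an isolated point $x$, the group $D_x1_{\{x\}}$ is a flat subgroup of $T|X$. This proves the claim.

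Hence $S^\xi$ is the set of probability measures on the $\xi$th Cantor–Bendixson derivative of $X$. Arbitrarily large countable ordinals are thus needed to reach the core. The same holds for the simple groups obtained from the strict ordering. For countably infinite $X$, these are anti-fd by Corollary 2.4, but they are not initial.

Now take $X=0Y\cup1Y$, with $Y\subseteq 2^{\mathbb N}$ closed and nonempty. If $Y$ is countable, the core is empty. Otherwise the perfect kernel of $X$ meets both $[0]$ and $[1]$. Since $D_x\cap D_y=\mathbb Z$ for $x\in[0]$ and $y\in[1]$, condition 6.1(iv) then holds. So $T|X$ is initial iff $Y$ is uncountable.

By Hurewicz's theorem [K, 27.5], the uncountable closed sets do not form a Borel family. The Bratteli diagram of $T|X$ depends continuously on $Y$. Hence no Borel condition on Bratteli diagrams can replace 6.1(iv).

**EXAMPLE 8.3.** *No countable family of groups $D_1,D_2,\dots$ suffices in* 6.1(ii).

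Choose $r_n\in D_n$ with $r_n\to\sqrt2$. Let $H$ consist of the sequences in $\prod D_n$ that eventually equal $a+br_n$, for some $a,b\in\mathbb Z$. This is a countable dense subgroup of $C(\mathbb N\cup\{\infty\},\mathbb R)$; give it the strict ordering. Evaluation at $n$ is a trace with values in $D_n$.

The subgroups $D_n1_{\{n\}}$ are flat, so $S^1$ contains at most the evaluation at $\infty$. The range of that trace is $\mathbb Z+\sqrt2\,\mathbb Z$, which is flat. So $S^2=\emptyset$, and $H$ is not initial. In particular, some simple AF algebra embeds unitally in every $M_{p^\infty}$ without being initial.

**EXAMPLE 8.4.** *An uncountable simple Anti-FD group, with indivisible order unit, that is not initial.*

List the probability measures on $I$ as $\mu_\xi$, for $\xi<2^{\aleph_0}$. The space $C(I,\mathbb R)$ has dimension $2^{\aleph_0}$. So we can recursively choose $e_\xi$ outside the real span of the polynomials and the earlier choices. By adding a constant, we arrange that $\mu_\xi(e_\xi)$ is irrational.

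The strictly ordered group $\mathbb Z[x]+\sum\mathbb Ze_\xi$ is dense, and it is free on an $\mathbb R$-independent set containing $1$. It has no rational-valued normalized trace, so it is not initial.

**EXAMPLE 8.5.** *Theorem* 2.2 *and Corollary* 2.3 *need simplicity.*

Let $t_0=1,t_1,t_2,\dots$ be rationally independent real numbers. Let $G\subset C(I,\mathbb R)\oplus\mathbb R$ be generated by the groups $\mathbb Z[\frac12](x^n,t_n)$ and $\mathbb Z[\frac13](0,t_n)$, for $n\ge0$. Declare $(f,t)>0$ if $f\gg0$ and $t\ge0$. The elements with $t=0$ form the subgroup $J=\mathbb Z[x]\oplus0$.

To interpolate between $a_1,a_2<b_1,b_2$, take $t$ to be the larger second coordinate of the $a_i$. Then choose $f$ from the dense coset $\{f:(f,t)\in G\}$ of $\mathbb Z[x]$. So $G$ is a dimension group, with order unit $(1,1)$. It is approximately divisible and wi-divisible, and $G=G_b$.

Suppose $G$ were a limit of approximately divisible dimension groups with finitely many pure traces. Then $(1,0)=\phi(h)$ for one of the limit maps $\phi\colon H\to G$ and some $h\in H^+$. By the splitting in the proof of Lemma 5.1, an order unit of $H$ is a sum of positive elements of arbitrarily small norm. By Riesz decomposition, so is $h$.

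The images of the summands of $h$ lie between $0$ and $(1,0)$, hence in $J$, and they are not all zero. Positive maps are bounded, so $J$ has arbitrarily small nonzero elements in the finite-dimensional space $\mathbb R\,\widehat{\phi(H)}$. This contradicts the local discreteness of $\mathbb Z[x]$.
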